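\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,cite}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\st}{\mathrm{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bA}{\bm{A}}\newcommand{\bB}{\bm{B}}\newcommand{\bD}{\bm{D}}
\newcommand{\bI}{\bm{I}}\newcommand{\bJ}{\bm{J}}\newcommand{\bK}{\bm{K}}
\newcommand{\bM}{\bm{M}}\newcommand{\bU}{\bm{U}}\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}\newcommand{\bY}{\bm{Y}}\newcommand{\Ph}{\bm{\Phi}}
\newcommand{\br}{\bm{r}}\newcommand{\bs}{\bm{s}}\newcommand{\bc}{\bm{c}}
\newcommand{\bd}{\bm{d}}\newcommand{\be}{\bm{e}}

\begin{document}

\title{Classification and regularity of Cauchy matrix solutions to local and nonlocal real and complex equations}
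\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a Cauchy matrix solution of the
Ablowitz-Kaup-Newell-Segur hierarchy to obey a local or nonlocal, real or complex reduction.
It yields Cauchy matrix solutions of the nonlocal real modified Korteweg-de Vries (mKdV) and
sine-Gordon equations, which the reduction technique of Xu and Zhao does not reach.
We then decide regularity for any number of eigenvalues with any multiplicities.
A real-valued solution of the nonlocal real mKdV hierarchy in this class is regular for all real times
if and only if it has two interlacing real spectra or solves the local focusing hierarchy.
For the nonlocal complex hierarchy we obtain a half-plane criterion, which is sharp when no two
eigenvalues are opposite. For a single real equation with no purely imaginary eigenvalue and with distinct
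soliton velocities, the bounded solutions are exactly the local ones.
\end{abstract}

\maketitle

\section{Introduction}

The modified Korteweg-de Vries (mKdV) equation and the sine-Gordon (sG) equation have local and nonlocal versions
\begin{align}
& 4u_t+u_{xxx}+24\delta\,u\,u^\sharp(\sigma x,\sigma t)\,u_x=0, \label{mKdV}\\
& u_{xt}+8uw=0,\qquad w_x=\delta\big(u\,u^\sharp(\sigma x,\sigma t)\big)_t, \label{sG}
\end{align}
where $\delta,\sigma=\pm1$ and $(x,t)\in\mathbb R^2$. In the \emph{complex} equations $\sharp$ is the complex
conjugation $*$, and in the \emph{real} equations it is the identity. All of them are reductions of the
Ablowitz-Kaup-Newell-Segur (AKNS) hierarchy \cite{AKNS}. The nonlocal ones ($\sigma=-1$) go back to Ablowitz and
Musslimani \cite{AM13,AM17}.

Many solutions of the nonlocal equations are known. Ablowitz and Musslimani \cite{AM17} and Ji and Zhu \cite{JZ}
used the inverse scattering transform. Yang \cite{Yang} found the constraints on simple eigenvalues and their
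eigenvectors for the nonlocal nonlinear Schr\"odinger (NLS) equations. Chen, Deng, Lou and Zhang \cite{CDLZ} gave
sufficient conditions for a double Wronskian solution of any size to obey each reduction.

Less is known about which of these solutions are free of singularities. Collapse is common in examples
\cite{Yang}, and it has been analyzed for the nonlocal NLS equation in \cite{RS}. Tang, Hu and Ling \cite{THL} gave a
sufficient condition for regularity of multi-solitons of the reverse-time NLS equation. For the nonlocal mKdV equation
there is a regular one-soliton solution whose amplitude changes exponentially unless its two eigenvalues are opposite
\cite{JZ,GP}. We know of no necessary and sufficient condition for an arbitrary number of eigenvalues.

The Cauchy matrix approach \cite{NAH,ZZ} builds solutions from Sylvester equations, and Zhao \cite{Zhao} applied it to
the AKNS system. Xu and Zhao \cite{XZ} reduced these solutions to the complex equations \eqref{mKdV}, \eqref{sG} and to
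two potential equations. Their condition is that the two spectral matrices be intertwined by a constant matrix.
It is a sufficient condition only. They also observed that it cannot be met for the nonlocal real equations, and they
recorded this as a deficiency of the technique.

In this paper we replace that condition by an exact criterion (Theorem \ref{T-red}). The criterion identifies the
solutions missed in \cite{XZ} and gives the nonlocal real equations a Cauchy matrix solution (Theorem \ref{T-real}).
Our main results are the classifications of regular and bounded solutions that follow from it (Theorems
\ref{T-complex}, \ref{T-dich} and \ref{T-bdd}). These concern the functions themselves, so they do not depend on whether
a solution is written with Cauchy matrices, double Wronskians or Darboux matrices.

We use two classical tools, the polynomial Darboux matrix \cite{NM} and its expression through Hankel determinants
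\cite{FIK}. Asking for regularity under all flows of a hierarchy follows the work of Dubrovin and Natanzon \cite{DN}
and of Kodama and Williams \cite{KW} on the KP equation.

The rest of the paper has four sections. Sec.~2 attaches a complete invariant to each Cauchy matrix solution.
Sec.~3 treats the reductions. Sec.~4 is about regularity and boundedness. Sec.~5 contains conclusions and states what
is left open.

\section{AKNS-type equations and Cauchy matrix solutions}

\subsection{AKNS-type equations}

Let $\bJ=\Diag(1,-1)$. The AKNS spectral problem is
\begin{align}\label{sp}
\Ph_x=\begin{pmatrix}-z&2u\\-2v&z\end{pmatrix}\Ph .
\end{align}
For $n\ge2$ or $n=-1$ we put
\[
\theta(z)=zx-\kappa z^nt,\qquad \kappa=1\ \ (n\text{ odd}),\qquad \kappa=-i\ \ (n\text{ even}).
\]
The AKNS($n$) equation is the flow whose vacuum wave function is $e^{-\theta\bJ}$. For $n=3$ it reads
\[
4u_t+u_{xxx}+24uvu_x=0,\qquad 4v_t+v_{xxx}+24uvv_x=0,
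\]
and for $n=-1$ it reads $u_{xt}+8uw=v_{xt}+8vw=0$, $w_x=(uv)_t$.

For a function $f$ of $z$ we write $f^*(z)=(f(z^*))^*$, and we call $f$ real if $f^*=f$. The reductions are
\begin{align}\label{red}
v(x,t)=\delta u^\sharp(\sigma x,\sigma't).
\end{align}
Here $\sigma'=\sigma$ for odd $n$. For even $n$ we take $\sigma'=1$ in the complex case and $\sigma'=-1$ in the real
case. With these choices
\begin{align}\label{theta}
\theta^\sharp(-\sigma z;\sigma x,\sigma't)=-\theta(z;x,t).
\end{align}
The values $n=3$ and $n=-1$ give \eqref{mKdV} and \eqref{sG}.

\subsection{Spectral data}

A \emph{weight} is a meromorphic germ $\mu$ on a finite set $Z\subset\mathbb C\setminus\{0\}$. We denote its pole order
at $k$ by $m_k\ge0$, and set $|\mu|=\sum m_k$ and
\[
\langle f\rangle_\mu=\sum_{k\in Z}\Res_{z=k}f\mu,\qquad
\tau_m[\mu]=\det\big(\langle z^{i+j}\rangle_\mu\big)_{0\le i,j<m},\qquad \tau_0=1,\quad\tau_{-1}=0 .
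\]
For germs, $f\equiv g\pmod P$ means that $(f-g)/P$ is holomorphic at the roots of the polynomial $P$. A \emph{unit} is
a holomorphic germ that vanishes at none of these roots.

\begin{Lem}\label{L-hankel}
\begin{enumerate}
\item[(a)] For $0\le m\le|\mu|$, the function $\tau_m=\tau_m[\mu e^{-2zx}]$ of $x$ is not identically zero, and
\begin{align}\label{toda}
\tau_m\tau_{m,xx}-\tau_{m,x}^2=4\tau_{m+1}\tau_{m-1}.
\end{align}
\item[(b)] If $m=|\mu|$ and $h$ is holomorphic, then $\tau_m[\mu h]=\tau_m[\mu]\prod_k h(k)^{m_k}$, and $\tau_m[\mu]\ne0$.
\item[(c)] Let $P$ be monic of degree $N_1+N_2$ and let $\Gamma$ be a unit. Then $\tau_{N_1}[\Gamma/P]=0$ if and only if
there is a nonzero pair of polynomials with
\begin{align}\label{ker}
b\equiv\Gamma a\pmod P,\qquad \deg a<N_1,\quad\deg b<N_2 .
\end{align}
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The $x$-derivative of the $j$th moment is $-2$ times the next moment. Hence $\tau_m$ is a nonzero multiple of the
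Wronskian of the first $m$ moments, and \eqref{toda} is Jacobi's determinant identity. A linear relation among these
moments means that $\langle fe^{-2zx}\rangle_\mu=0$ for all $x$, with $f\ne0$ and $\deg f<m$. The functions
$x^je^{-2kx}$ are independent, so $f\mu$ is holomorphic and $\deg f\ge|\mu|$. This is impossible.

(b) Replacing $\mu$ by $\mu h$ multiplies the moment matrix by the matrix of multiplication by $h$ modulo
$\prod(z-k)^{m_k}$. This gives the formula, and (a) then gives $\tau_m[\mu]\neq0$.

(c) Let $b$ be the remainder of $\Gamma a$ modulo $P$. Then $\langle z^ja\rangle_{\Gamma/P}$ is the coefficient of
$z^{-1}$ in $z^jb/P$ at infinity. It vanishes for all $j<N_1$ exactly when $\deg b<N_2$.
\end{proof}

A \emph{spectral datum} $(N_1,N_2,P,\gamma)$ consists of integers $N_1,N_2\ge0$, a monic polynomial $P$ of degree
$N_1+N_2$ with $P(0)\ne0$, and a unit $\gamma$ modulo $P$. The roots of $P$ are the \emph{eigenvalues}. Put
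$\Gamma=\gamma e^{-2\theta}$ and $\tau_m=\tau_m[\Gamma/P]$.

By Lemma \ref{L-hankel}(c), wherever $\tau_{N_1}\ne0$ there is a unique $2\times2$ polynomial matrix $\bD(z)$ whose
columns satisfy
\begin{align}\label{D}
\bD_2\equiv\Gamma\bD_1\pmod P,\qquad
\bW:=\bD\,\Diag(z^{-N_1},z^{-N_2})=\bI+\bW^{(1)}z^{-1}+\cdots .
\end{align}
We define $u=\bW^{(1)}_{12}$ and $v=\bW^{(1)}_{21}$.

The entry $\bD_{11}$ is monic of degree $N_1$ and orthogonal to all lower powers of $z$, and
$u=\langle z^{N_1}\bD_{11}\rangle$. The entry $\bD_{21}$ has degree less than $N_1$, and
$\langle z^j\bD_{21}\rangle=\delta_{j,N_1-1}$ for $j<N_1$. Cramer's rule and \eqref{toda} therefore give
\begin{align}\label{uv}
u=\frac{\tau_{N_1+1}}{\tau_{N_1}},\qquad v=\frac{\tau_{N_1-1}}{\tau_{N_1}},\qquad 4uv=\partial_x^2\log\tau_{N_1}.
\end{align}
Multiplying $\gamma$ by a constant $\lambda$ replaces $(u,v)$ by $(\lambda u,v/\lambda)$.

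\begin{Thm}\label{T-data}
The pair \eqref{uv} solves the AKNS($n$) equation, and it determines its spectral datum uniquely. The function $uv$ is
unbounded near every real zero of $\tau_{N_1}$, and $u,v$ are analytic elsewhere.
\end{Thm}

\begin{proof}
The determinant of $\bD$ is monic of degree $N_1+N_2$ and divisible by $P$, so $\det\bD=P$. It follows that
\begin{align}\label{div}
(f,g)\bD^{-1}\ \text{is holomorphic at the roots of $P$ whenever}\ g\equiv\Gamma f\pmod P .
\end{align}
Taking $(f,g)=(1,\Gamma)$ shows that no column of $\bD$ vanishes at a root of $P$. Hence no column vanishes anywhere.

Let $\Ph=\bD e^{-\theta\bJ}$. Its columns satisfy $\Ph_2\equiv\gamma\Ph_1$, and so do their derivatives in $x$ and $t$.
By \eqref{div}, the rational functions $\Ph_x\Ph^{-1}$ and $\Ph_t\Ph^{-1}$ have no poles at the roots of $P$.
Expansion at infinity gives \eqref{sp}. It also shows that $\Ph_t\Ph^{-1}$ is the polynomial part of
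$\kappa z^n\bW\bJ\bW^{-1}$ if $n>0$, and equals $z^{-1}(\bJ+\bW^{(1)}_t)$ if $n=-1$. This is the Lax pair of AKNS($n$).
For $n=-1$ one has $2w=1+\partial_t\bW^{(1)}_{11}$.

Suppose that a second datum, with matrix $\bD'$, gives the same $(u,v)$. Fix $t$. By \eqref{sp},
$\bD^{-1}\bD'=e^{-\theta\bJ}\bm C(z)e^{\theta\bJ}$ with $\bm C$ independent of $x$. The left side is rational in $z$
for each $x$, so $\bm C$ is diagonal and rational. Since no column of $\bD$ or $\bD'$ vanishes, the diagonal entries
have neither zeros nor poles. The normalization \eqref{D} then gives $\bD'=\bD$. Thus $N_1$, $N_2$ and $P=\det\bD$
agree. So does $\gamma$, because $\bD_1$ does not vanish.

Finally, by Lemma \ref{L-hankel}(a) a zero $x_0$ of $\tau_{N_1}(\cdot,t)$ has finite order $j\ge1$. There
\begin{align}\label{pole}
4uv\sim-j\,(x-x_0)^{-2},
\end{align}
which proves the last claim.
\end{proof}

\subsection{Cauchy matrix solutions}

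We recall the solutions of \cite{Zhao,XZ}. Let $\bK_1,\bK_2$ be invertible square matrices with disjoint spectra.
Let $\br_j,\bs_j,\bM_j$ satisfy
\begin{align}\label{DES}
\begin{split}
&\bK_1\bM_1-\bM_1\bK_2=\br_1\bs_2^\st,\qquad \bK_2\bM_2-\bM_2\bK_1=\br_2\bs_1^\st,\\
&\br_j=e^{(-1)^{j-1}\theta(\bK_j)}\br_j(0,0),\qquad \bs_j^\st=\bs_j^\st(0,0)\,e^{(-1)^{j-1}\theta(\bK_j)},
\end{split}
\end{align}
with $\det(\bI-\bM_1\bM_2)\not\equiv0$. The Cauchy matrix solution is
\begin{align}\label{CM}
u=\bs_2^\st(\bI-\bM_2\bM_1)^{-1}\br_2,\qquad v=\bs_1^\st(\bI-\bM_1\bM_2)^{-1}\br_1 .
\end{align}
Put $\rho_j=\bs_j^\st(z\bI-\bK_j)^{-1}\br_j$. Write $\rho_j|_{x=t=0}=Q_j/P_j$ in lowest terms, with $P_j$ monic of
degree $N_j$.

\begin{Thm}\label{T-CM}
The solution \eqref{CM} has the spectral datum $(N_1,N_2,P_1P_2,\gamma)$, where
\begin{align}\label{gamma}
\gamma\equiv P_2/Q_1\pmod{P_1},\qquad \gamma\equiv Q_2/P_1\pmod{P_2}.
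\end{align}
Conversely, every datum whose $P$ is a product of coprime factors of degrees $N_1$ and $N_2$ arises in this way.
\end{Thm}

\begin{proof}
Let $\be_1,\be_2$ be the standard basis of $\mathbb C^2$. Define matrices $\bY_1,\bY_2$ with two rows by
\begin{align}\label{Y}
\bY_1+\bY_2\bM_2=\be_2\bs_1^\st,\qquad \bY_1\bM_1+\bY_2=\be_1\bs_2^\st,
\end{align}
and put $\bU_j=\be_j+\bY_j(z\bI-\bK_j)^{-1}\br_j$. The off-diagonal entries of the $z^{-1}$ coefficient of
$(\bU_1,\bU_2)$ are the functions \eqref{CM}. The first Sylvester equation gives
\[
(z\bI-\bK_1)^{-1}\br_1\bs_2^\st(z\bI-\bK_2)^{-1}=(z\bI-\bK_1)^{-1}\bM_1-\bM_1(z\bI-\bK_2)^{-1}.
\]
Together with \eqref{Y} this yields
\[
\bU_2-\rho_2\bU_1=\be_2-\bY_1(z\bI-\bK_1)^{-1}\bM_1\br_2 .
\]
The right side is holomorphic on the spectrum of $\bK_2$, and so are $\bU_1$ and $\rho_2-e^{-2\theta}Q_2/P_2$.
Therefore $P_2\bU_2$ is a polynomial, and $P_2\bU_2\equiv e^{-2\theta}Q_2\bU_1\pmod{P_2}$. Exchanging the indices, we
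find that $P_1\bU_1$ is a polynomial with $P_1\bU_1\equiv e^{2\theta}Q_1\bU_2\pmod{P_1}$. Hence
$\bD=(P_1\bU_1,P_2\bU_2)$ satisfies \eqref{D} with \eqref{gamma}.

For the converse, solve \eqref{gamma} for $Q_j$ with $\deg Q_j<N_j$. Realize $Q_j/P_j$ by the companion matrix $\bK_j$
of $P_j$ and a cyclic vector $\br_j(0,0)$. It remains to check that $\bI-\bM_1\bM_2$ is invertible where
$\tau_{N_1}\ne0$. If it were not, the homogeneous form of \eqref{Y} would have a nonzero row solution. By the same
computation the polynomials $P_j\bY_j(z\bI-\bK_j)^{-1}\br_j$ would solve \eqref{ker}, and by cyclicity they would not
both vanish. This contradicts Lemma \ref{L-hankel}(c).
\end{proof}

The remaining data, such as those with $P=(z-k)^{2N}$ and $N_1=N_2=N$, are limits of these under coalescence of roots.
We include them. From now on a \emph{solution} is one that has a spectral datum with $\deg P\ge1$.

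\section{Cauchy matrix solutions for the reduced equations}

\subsection{Local and nonlocal reductions}

\begin{Thm}\label{T-red}
A solution obeys the reduction \eqref{red} if and only if
\begin{align}\label{crit}
N_1=N_2=:N,\qquad P^\sharp(-\sigma z)=P(z),\qquad \gamma(z)\gamma^\sharp(-\sigma z)\equiv-\sigma\delta\pmod P .
\end{align}
For odd $n$, the pair $(u,v)$ is real-valued if and only if $P$ and $\gamma$ are real.
\end{Thm}

\begin{proof}
Let $\bX=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
\begin{align}\label{Dhat}
\widehat\bD(z;x,t)=\bX\bD^\sharp(-\sigma z;\sigma x,\sigma't)\bX\,\Diag\big((-\sigma)^{N_2},(-\sigma)^{N_1}\big).
\end{align}
By \eqref{theta}, this matrix satisfies \eqref{D} for the datum
\[
\big(N_2,\ N_1,\ (-\sigma)^{N_1+N_2}P^\sharp(-\sigma z),\ (-\sigma)^{N_1+N_2}/\gamma^\sharp(-\sigma z)\big).
\]
Its potentials are $-\sigma(v^\sharp,u^\sharp)(\sigma x,\sigma't)$. After the last entry of the datum is multiplied by
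$-\sigma\delta$, they become $\delta(v^\sharp,u^\sharp)(\sigma x,\sigma't)$. The reduction says that this pair equals
$(u,v)$. By Theorem \ref{T-data} this happens exactly when the two data coincide, which is \eqref{crit}.
The last claim follows in the same way from $\bD^*$.
\end{proof}

For simple eigenvalues of decaying potentials, \eqref{crit} corresponds to the known symmetries of scattering data
\cite{AM17,Yang}. Its sufficiency is the counterpart of the double Wronskian conditions of \cite{CDLZ}. The necessity
proved here needs neither decay nor simplicity.

The constraints of \cite[Theorems 3 and 4]{XZ} require $\bK_1$ to be similar to $-\sigma\bK_2^*$, and they construct
$\br_1,\bs_1$ from arbitrary $\br_2,\bs_2$. We can now say which solutions they produce.

\begin{Cor}\label{C-XZ}
For the complex equations \eqref{mKdV} and \eqref{sG}, the constraints of \cite{XZ} give exactly the solutions with no
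eigenvalue on the line $k=-\sigma k^*$. They give all solutions if $\delta=\sigma$, and they do not if $\delta=-\sigma$.
\end{Cor}

\begin{proof}
An eigenvalue on the line would belong to both $\bK_1$ and $\bK_2$, which is excluded. Conversely, suppose that a datum
satisfies \eqref{crit} and has no such root. Put one member of each pair $\{k,-\sigma k^*\}$ into $P_2$, with its full
multiplicity, and realize $Q_2/P_2$ as in Theorem \ref{T-CM}. The construction of \cite{XZ} gives a reduced solution
with the same $P$ and the same $\gamma$ modulo $P_2$. By \eqref{crit} it has the same $\gamma$.

A root on the line forces $|\gamma(k)|^2=-\sigma\delta$, which is impossible if $\delta=\sigma$. If $\delta=-\sigma$, any
$2N$ distinct nonzero points of the line with unimodular values $\gamma(k)$ satisfy \eqref{crit}.
\end{proof}

\subsection{Local and nonlocal potential equations}

For $n\ge2$ and constants $\alpha,\beta$, put $(q,r)^\st=\bD(0)(\alpha,\beta)^\st$ and assume $qr\not\equiv0$. This
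vector solves the Lax pair at $z=0$. The spatial part says that $2u=q_x/r$ and $2v=-r_x/q$. Substituting these into the
temporal part gives a closed system for $(q,r)$ for every $n$.

For $n=2,3$ these systems are the potential AKNS equations of \cite{Zhao,XZ}, with $t\to-it$ when $n=2$. The solutions
given there are $(q,r)^\st=-\bU_1(0)-\bU_2(0)$, so that $\alpha=-1/P_1(0)$ and $\beta=-1/P_2(0)$. The potential NLS and
potential complex mKdV equations come from the following reduction.

\begin{Cor}
The relation $r(x,t)=q^\sharp(\sigma x,\sigma't)$ holds if and only if \eqref{crit} holds with $\delta=-\sigma$ and
$\beta=(-\sigma)^N\alpha^\sharp$.
\end{Cor}

\begin{proof}
The relation implies \eqref{red} with $\delta=-\sigma$, so we may assume \eqref{crit}. Then $\widehat\bD=\bD$, and
\eqref{Dhat} gives
\[
(r^\sharp,q^\sharp)^\st(\sigma x,\sigma't)=(-\sigma)^N\bD(0)(\beta^\sharp,\alpha^\sharp)^\st .
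\]
Since $\bD(0)$ is invertible, the claim follows.
\end{proof}

\subsection{Nonlocal real mKdV and sG equations}

Let $n$ be odd, $\sigma=-1$ and $\sharp$ the identity. Then \eqref{crit} places no condition on the eigenvalues. It only
says that $\gamma^2\equiv\delta$, that is,
\[
\gamma\equiv\varepsilon_k\sqrt\delta\pmod{(z-k)^{m_k}},\qquad\varepsilon_k=\pm1,
\]
at each root $k$ of multiplicity $m_k$. Let $P_\pm=\prod_{\varepsilon_k=\pm1}(z-k)^{m_k}$.

\begin{Thm}\label{T-real}
Let $P$ be monic of degree $2N$, with $P(0)\ne0$ and with $j$ distinct roots. Each nonlocal real equation has exactly
$2^j$ solutions with this $P$. Such a solution is regular at $x=t=0$ if and only if $\deg P_+=\deg P_-=N$.
The solutions regular at the origin are exactly the Cauchy matrix solutions
\begin{align}\label{rank1}
u=\sqrt\delta\;\bd^\st\big(e^{2\theta(\bA)}+e^{2\theta(\bB)}\big)^{-1}\bc,\qquad \bA-\bB=\bc\bd^\st,
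\end{align}
where $\bA,\bB$ are invertible $N\times N$ matrices with disjoint spectra. Their characteristic polynomials are $P_+$
and $P_-$.
\end{Thm}

\begin{proof}
The count follows from Theorems \ref{T-data} and \ref{T-red}. By scaling $\gamma$ we may take $\delta=1$. At the origin,
\eqref{ker} says that $P_+$ divides $b-a$ and $P_-$ divides $b+a$. If both $P_\pm$ have degree $N$, this forces $a=b=0$.
If $\deg P_\mp<N$, then $a=\pm b=P_\mp$ is a nonzero solution.

Given $\bA,\bB,\bc,\bd$, take $\bK_1=\bA$, $\bK_2=\bB$, $\br_j(0,0)=\bc$ and $\bs_j(0,0)=\bd$. Then \eqref{DES} is
solved by
\[
\bM_1=e^{\theta(\bA)}e^{-\theta(\bB)},\qquad \bM_2=-e^{-\theta(\bB)}e^{\theta(\bA)},
\]
and \eqref{CM} becomes \eqref{rank1}. Let $P_{\bA},P_{\bB}$ be the characteristic polynomials. The formula for the
determinant of a rank-one perturbation gives
\[
\rho_1=(P_{\bB}-P_{\bA})/P_{\bA},\qquad \rho_2=(P_{\bB}-P_{\bA})/P_{\bB}
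\]
at the origin. By \eqref{gamma}, $\gamma\equiv1\pmod{P_{\bA}}$ and $\gamma\equiv-1\pmod{P_{\bB}}$. Every coprime pair
$P_\pm$ of degree $N$ occurs, because two distinct companion matrices differ by a matrix of rank one.
\end{proof}

\begin{Rem}
The obstruction met in \cite{XZ} disappears because the reduction restricts $(P,\gamma)$ and does not restrict how the
roots are shared between $\bK_1$ and $\bK_2$. The signs $\varepsilon_k$ appear for simple eigenvalues in \cite{Yang}, and
solutions of this kind are accessible through double Wronskians \cite{CDLZ}. For $N=1$, \eqref{rank1} is the one-soliton
solution of \cite{AM17,JZ}. Determinants built from matrices with a rank-one condition were used for the KP hierarchy by
Kasman and Gekhtman \cite{KG}.
\end{Rem}

\section{Dynamics of the nonlocal solutions}

In this section $n$ is odd, $\sigma=-1$, $N_1=N_2=N$ and $P$ is real. The last condition is automatic for the complex
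equations, and for real-valued solutions of the real ones. We put $\mu=\gamma/P$ and let $Z$ consist of the roots of $P$
and their negatives. The set $Z$ is a union of \emph{classes} $\{\pm k,\pm k^*\}$.

All flows of the mKdV hierarchy are included by letting $\theta$ be an arbitrary real odd polynomial in $z$. We call a
solution \emph{completely regular} if $\tau_N[\mu e^{-2\theta}]\ne0$ for every such $\theta$. By \eqref{pole} and the
reduction, this means that $u$ has no singularity for real values of the times.

Let $\cH$ be the group of holomorphic germs $h$ on $Z$ with
\[
h^*=h,\qquad h(z)h(-z)=1,\qquad h(k)>0\ \text{ for real }k\in Z .
\]

\begin{Lem}\label{L-H}
A solution is completely regular if and only if $\tau_N[\mu h]\ne0$ for all $h\in\cH$. In that case it is analytic on
$\mathbb R^2$ for every odd $n$, including $n=-1$. If moreover $\gamma$ is real, then $\tau_N[\mu h]$ has constant sign
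on $\cH$.
\end{Lem}

\begin{proof}
We have $e^{-2\theta}\in\cH$ for every real odd $\theta$, including $\theta=zx-t/z$. Conversely, each $h\in\cH$ has a real
odd logarithm. To get it, choose a branch at one point of each class, real if the point is real, and extend it by
symmetry. This is consistent at a purely imaginary $k$, because $|h(k)|=1$ there.

The Hermite interpolant of this logarithm, taken to the same order at all points of $Z$, is unique. It is therefore a
real odd polynomial. So $h\equiv e^{-2\theta}\pmod P$ for a real odd polynomial $\theta$. The last claim holds because
these polynomials form a connected set.
\end{proof}

\subsection{Nonlocal complex mKdV and sG equations}

Here \eqref{crit} says that $P$ is real and $\gamma\gamma^*\equiv\delta$.

\begin{Thm}\label{T-complex}
A solution of the nonlocal complex equation is completely regular if there are a constant $\omega$ with $|\omega|=1$ and
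a set $S$ of real roots of $P$, possibly empty, with the following properties.
\begin{enumerate}
\item[(i)] There are numbers $\beta_k>0$ such that
\[
\frac{\omega\gamma-\omega^*\gamma^*}{2i}\equiv\sum_{k\in S}\beta_k\frac{P}{z-k}\pmod P .
\]
\item[(ii)] Let $F=\prod_{k\in S}(z-k)$. As $k$ runs in increasing order through the distinct real roots of $P/F$, the
real numbers $\omega\gamma(k)$ change sign at least $2(N-|S|)-1$ times.
\end{enumerate}
If $N\ge2$ and $P(z)$, $P(-z)$ are coprime, these conditions are also necessary.
\end{Thm}

\begin{proof}
A constant factor in $\gamma$ does not move the zeros of $\tau_N$, so we absorb $\omega$ into $\gamma$ once it has been
chosen. Put $\ell(f)=\langle f\rangle_\mu$. Since the residue pairing modulo $P$ is nondegenerate, (i) is equivalent to
\begin{align}\label{Im}
\im\ell(f)=\sum_{k\in S}\beta_kf(k)\qquad\text{for all real }f .
\end{align}
Under (i), $\gamma$ is real modulo $P/F$. Let $s=|S|$ and let $V$ be the number of sign changes in (ii).

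\emph{Sufficiency.} Suppose that $\tau_N[\mu h]=0$ with $h\in\cH$, and let $(a,b)$ solve \eqref{ker} with
$\Gamma=\gamma h$. Then $\ell(haa^*)=\sum\Res ba^*/P=0$, because $\deg ba^*\le2N-2$. By \eqref{Im},
\[
\sum_{k\in S}\beta_kh(k)|a(k)|^2=0 .
\]
So $F$ divides $a$, and hence $b$. Write $a=Fa_1$ and $b=Fb_1$. Then $b_1\equiv\gamma ha_1\pmod{P/F}$, and both degrees
are at most $N-s-1$. Taking real or imaginary parts, we may assume that $a_1,b_1$ are real and not both zero. The
congruence and the degree bounds show that neither is zero.

Let $G$ be their greatest common divisor, of degree $g$. At each real root $k$ of $P/F$ with $G(k)\ne0$, the number
$\gamma(k)$ has the sign of $a_1b_1/G^2$. This polynomial has degree at most $2(N-s-1-g)$. There are at most $g$ other
real roots, and each adds at most two sign changes. Hence $V\le2(N-s-1)$, contrary to (ii).

\emph{Necessity.} Let $\mathcal C$ be the open convex cone of real polynomials modulo $P$ that are positive at the real
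roots. Since $P(z)$ and $P(-z)$ are coprime, $\cH$ reduces modulo $P$ to the set of all units in $\mathcal C$.

We first show that $\ell(h)\ne0$ for every unit $h\in\mathcal C$. Otherwise the remainder of $\gamma h$ modulo $P$ has
degree at most $2N-2$. Factor it as $ba^*$ with $\deg a,\deg b<N$. Then $h_1=h/(aa^*)$ is a unit in $\mathcal C$, and
$b\equiv\gamma h_1a$. So $\tau_N[\mu h_1]=0$, a contradiction.

Next suppose that the kernel of $\ell$, taken among real polynomials modulo $P$, meets $\mathcal C$. Then a nonempty
open subset of the kernel consists of polynomials that vanish at some nonreal root. So the kernel lies in one subspace
$\{f(k)=0\}$, of real codimension two. The kernel has codimension at most two, and thus equals this subspace. Then
$\ell$ vanishes on all multiples of $(z-k)(z-k^*)$, so $P$ divides this quadratic. This contradicts $N\ge2$.

The convex set $\ell(\mathcal C)\subset\mathbb C$ therefore omits $0$. Choose $\omega$ so that $\im\omega\ell\ge0$ on
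$\mathcal C$. A real linear functional that is nonnegative on $\mathcal C$ is a nonnegative combination of the values at
the real roots. This is \eqref{Im}, and (i) follows.

If (ii) fails, then $V\le2(N-s-1)$. Choose real units $a_1,b_1$ that are polynomials of degree at most $N-s-1$, such
that $a_1b_1$ has the sign of $\gamma$ at the real roots of $P/F$. There is a unit $h\in\mathcal C$ with
$\gamma h\equiv b_1/a_1\pmod{P/F}$. Then $(Fa_1,Fb_1)$ solves \eqref{ker}, again a contradiction.
\end{proof}

\begin{Cor}
\begin{enumerate}
\item[(a)] Let $\delta=1$, let $P$ have $2N$ distinct real roots, and let $|\gamma(k)|=1$. If the numbers
$\gamma(k)/P'(k)$ lie in an open half-plane bounded by a line through $0$, the solution is completely regular.
\item[(b)] Let $N\ge2$ and let $P(z)$, $P(-z)$ be coprime. Then no nonlocal solution given by the constraints of
\cite{XZ} is completely regular.
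\end{enumerate}
\end{Cor}

\begin{proof}
In (a) take $S$ to be the set of all roots. In (b) there are no real roots by Corollary \ref{C-XZ}, so $S$ is empty and
(ii) fails.
\end{proof}

Part (a) is an instance of the half-plane property of determinantal polynomials \cite{COSW}. It gives an open family of
globally smooth solutions of the nonlocal complex equations \eqref{mKdV} and \eqref{sG} for every $N$. None of them is
among the solutions of \cite{XZ}.

\subsection{Nonlocal real mKdV and sG equations}

For real-valued solutions of the real equations no assumption on the spectrum is needed.

\begin{Thm}\label{T-dich}
A real-valued solution of the nonlocal real equation is completely regular if and only if one of the following holds.
\begin{enumerate}
\item[(I)] $\delta=1$, and the roots of $P_+$ and $P_-$ are real, simple and interlacing.
\item[(II)] $P$ is even and $\gamma(z)\gamma(-z)\equiv-1\pmod P$. Equivalently, $u(-x,-t)=\delta u(x,t)$, so that $u$
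solves the local focusing equation.
\end{enumerate}
\end{Thm}

The equivalence in (II) is Theorem \ref{T-red} for the reduction $v=u$. For the proof we need a way to remove real
eigenvalues one at a time. For a real weight $\nu$ on $Z$, call the pair $(\nu,m)$ \emph{indefinite} if
$\tau_m[\nu h]$ takes both signs as $h$ runs through $\cH$.

\begin{Lem}\label{L-rem}
Let $k$ be a real pole of a real weight $\nu$, and let $m\ge1$. Define
\[
\nu'=(z-k)\nu\ \text{ near }k,\qquad \nu'=-(z+k)(z-k)^2\nu\ \text{ near }-k,\qquad \nu'=(z-k)^2\nu\ \text{ elsewhere}.
\]
If $(\nu',m-1)$ is indefinite, then so is $(\nu,m)$.
\end{Lem}

\begin{proof}
For $\eta>0$, let $h_\eta\in\cH$ equal $1/(z-k+\eta)$ near $k$, equal $-z-k+\eta$ near $-k$, and equal $1$ elsewhere.
Fix $h\in\cH$. Let $L_\eta(f)$ be $(2\pi i)^{-1}$ times the integral of $f\nu hh_\eta$ over fixed small circles around
the points of $Z$. For small $\eta$ the circle around $k$ also encloses $k-\eta$, so
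\[
\langle f\rangle_{\nu hh_\eta}=L_\eta(f)-(\nu h)(k-\eta)\,f(k-\eta).
\]
Compute the determinant in the basis $1$, $(z-k+\eta)z^i$ with $0\le i<m-1$. This gives
\[
\tau_m[\nu hh_\eta]=\det\big(L_\eta(z^{i+j})\big)_{i,j<m}
-(\nu h)(k-\eta)\det\big(L_\eta((z-k+\eta)^2z^{i+j})\big)_{i,j<m-1}.
\]
Both determinants converge as $\eta\to0$, the second one to $\tau_{m-1}[\nu'h]$. If $\nu\sim A(z-k)^{-m_k}$ at $k$, then
\[
\eta^{m_k}\tau_m[\nu hh_\eta]\longrightarrow(-1)^{m_k+1}A\,h(k)\,\tau_{m-1}[\nu'h].
\]
Since $h(k)>0$, the factor in front has a sign independent of $h$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-dich}]
In case (I) the numbers $\varepsilon_k/P'(k)$ all have the same sign. The moment matrix of $\mu h$ is then definite for
every $h\in\cH$. In case (II) each $\gamma h$ is real and again satisfies (II). Its potentials have $uv=u^2\ge0$, so by
\eqref{pole} $\tau_N$ has no real zero.

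Now assume complete regularity. If $\delta=-1$, then $\gamma$ is real and takes the values $\pm i$, so there are no real
roots. Multiply $\gamma$ by the element of $\cH$ that equals $i$ in the upper half-plane and $-i$ in the lower one. This
changes neither complete regularity nor (II), and the new $\gamma$ takes the values $\pm1$. As (I) requires real roots,
it suffices to treat $\delta=1$. Then $\gamma\equiv\varepsilon_k$, with $\varepsilon_{k^*}=\varepsilon_k$ and
$m_{k^*}=m_k$.

\emph{Step 1: nonreal roots.} By Theorem \ref{T-real}, $\sum\varepsilon_km_k=0$. The germ equal to $-1$ on one nonreal
class and to $1$ elsewhere lies in $\cH$. So the sum still vanishes after the signs on that class are reversed, and
hence it vanishes over each nonreal class separately. It follows that there are no purely imaginary roots, and that
\begin{align}\label{pair}
m_{-k}=m_k,\qquad \varepsilon_{-k}=-\varepsilon_k\qquad\text{for every nonreal root }k .
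\end{align}

\emph{Step 2: $P$ is even.} We show that (II) holds. Otherwise, let $k_1<\dots<k_p$, with $p\ge1$, be the positive roots
with $\varepsilon_{-k}=\varepsilon_k$. Choose a real polynomial $f$ of degree less than $p$, and a sign, so that
\[
R=\pm f(z)/f(-z)
\]
has the sign $\varepsilon_{k_j}$ at each $k_j$. The zeros of $f$ can be placed between consecutive $k_j$ and outside $Z$.
Note that $R(z)R(-z)=1$.

Let $h=R\sgn R(k)$ near each real $k\in Z$, and let $h=R$ near the nonreal points. Then $h\in\cH$, and
$\gamma h=\chi_kR$ near each root, with $\chi_k=\pm1$. We have $\chi_{\pm k_j}=1$. At all other roots
$\chi_{-k}=-\chi_k$, by \eqref{pair} and the choice of the $k_j$. Hence
\[
G=\prod_{\chi_k=-1}(z-k)^{m_k}
\]
has degree $N-\sum_jm_{k_j}\le N-p$. The pair $a=G(z)f(-z)$, $b=\pm G(z)f(z)$ solves \eqref{ker} with
$\Gamma=\gamma h$. This is a contradiction.

\emph{Step 3: $P$ is not even.} We show that (I) holds. By Lemma \ref{L-H}, $(\mu,N)$ is not indefinite. Let $P$ have
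$2N_r$ real and $2N_c$ nonreal roots, counted with multiplicity. By \eqref{pair}, exactly $N_c$ of the nonreal roots lie
in the right half-plane, and $N_c$ is even.

Define the \emph{size} of a real class $\{k,-k\}$ to be $\max(m_k,m_{-k})$. Since $P$ is not even, \eqref{pair} shows
that the sizes add up to at least $N_r+1$. Apply Lemma \ref{L-rem} at a point of maximal order in a real class. This
lowers the size of that class by one. It leaves all other pole orders unchanged, and it preserves the signs of the
leading coefficients at the other real classes.

Suppose that $N_c>0$. Applying the lemma $N_r+1$ times leads to a pair $(\nu,m)$ with $m=N_c-1$ odd. For real
$\lambda\ne0$, let $h_\lambda\in\cH$ equal $\lambda$ at the nonreal points of the right half-plane, $1/\lambda$ at those
of the left half-plane, and $1$ at the real points. Let $\nu_+$ be the restriction of $\nu$ to the first of these sets.
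As $|\lambda|\to\infty$,
\[
\tau_m[\nu e^{-2zx}h_\lambda]=\lambda^m\,\tau_m[\nu_+e^{-2zx}]+O(|\lambda|^{m-1}).
\]
Since $|\nu_+|=N_c>m$, the leading coefficient is nonzero for some real $x$, by Lemma \ref{L-hankel}(a). As $m$ is odd,
$(\nu,m)$ is indefinite, and hence so is $(\mu,N)$. This contradiction shows that all roots are real. The sizes
therefore add up to at least $N+1$.

Suppose that some class has size at least two. Apply the lemma $N-1$ times, in such a way that this class keeps size at
least two. We reach a pair $(\nu,1)$ with $\nu\sim A(z-k)^{-j}$ at a real point $k$, where $j\ge2$. Let $h\in\cH$ equal
$\lambda\exp(y(z-k)^{j-1})$ near $k$ and $1$ outside the class of $k$, where $y$ is real. As $\lambda\to+\infty$,
\[
\tau_1[\nu h]=\lambda\,(\Res_k\nu+yA)+O(1).
\]
This takes both signs as $y$ varies, a contradiction. So all roots are simple.

Finally, suppose that $\varepsilon_k/P'(k)$ has opposite signs at two roots. Apply the lemma at $N-1$ classes that
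contain neither root. We reach a pair $(\nu,1)$ with two simple real poles whose residues have opposite signs. Taking
$h=\lambda\to+\infty$ near either pole shows that $(\nu,1)$ is indefinite, a contradiction. So $\varepsilon_k/P'(k)$ has
constant sign. This means that the $\varepsilon_k$ alternate along the real line, which is (I).
\end{proof}

\begin{Rem}\label{R-I}
In case (I) let the roots be $k_1<\dots<k_{2N}$, and let $\theta_{(1)}\le\dots\le\theta_{(2N)}$ be the numbers
$\theta(k_j)$ in increasing order. By the Cauchy-Binet formula, $\tau_m$ is a sum of terms of one sign, with one term
$e^{-2\sum_{k\in S}\theta(k)}$ for each set $S$ of $m$ roots. Hence
\[
C^{-1}e^{-2\theta_{(N+1)}}\le|u|\le Ce^{-2\theta_{(N+1)}}\qquad\text{on }\mathbb R^2
\]
for some constant $C$. In particular $u$ decays exponentially as $x\to\pm\infty$ exactly when $k_N<0<k_{N+1}$.
\end{Rem}

\subsection{Bounded solutions of a single equation}

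We now fix one odd $n$, for instance $n=3$ or $n=-1$. The \emph{velocity} of a root $k$ with $\re k\ne0$ is
$c(k)=\re k^n/\re k$, so that
\[
\re\theta(k)=(x-c(k)t)\re k .
\]
It is constant on each class.

\begin{Thm}\label{T-bdd}
Consider a real-valued solution of the nonlocal real equation. Assume that no eigenvalue is purely imaginary and that
different classes have different velocities; both assumptions hold whenever all eigenvalues are real. Then $u$ is bounded
on $\mathbb R^2$ if and only if (II) holds.
\end{Thm}

We use the following expansion. The moment matrix is a sum over the roots of $e^{-2\theta(k)}$ times a matrix of rank at
most $m_k$ whose entries are polynomials in $x,t$. Hence
\begin{align}\label{exp}
\tau_m=\sum_{\bm j}T_{\bm j}(x,t)\exp\Big(-2\sum_kj_k\theta(k)\Big),\qquad 0\le j_k\le m_k,\quad\sum_kj_k=m,
\end{align}
with polynomial coefficients $T_{\bm j}$. If every $j_k$ equals $0$ or $m_k$, then $T_{\bm j}$ is a nonzero constant, by
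Lemma \ref{L-hankel}(b).

\begin{Lem}\label{L-bal}
Suppose that no root is purely imaginary and that $u,v$ are bounded on $\mathbb R^2$. Then, for each value of the
velocity, the two half-planes $\pm\re k>0$ contain equally many roots with that velocity, counted with multiplicity.
\end{Lem}

\begin{proof}
Restrict to a ray $(x,t)=y(x_0,1)$, $y>0$. For all but finitely many $x_0$, the numbers
$\lambda_k=-2(x_0-c(k))\re k$ are nonzero, distinct exponents in \eqref{exp} remain distinct, and nonzero coefficients
remain nonzero.

For a nonzero exponential polynomial $f(y)$, the largest real part of an exponent equals
$\limsup_{y\to\infty}y^{-1}\log|f(y)|$, and this quantity is additive under products. Let $g_m$ be its value for
$\tau_m$, where $0\le m\le2N$. Differentiation in $x$ creates no new exponents. So \eqref{toda} gives
$g_{m+1}+g_{m-1}\le2g_m$. Boundedness of $u$ and $v$ gives $g_{N\pm1}\le g_N$. The sequence $g_m$ is thus concave and has
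a maximum at $m=N$.

On the other hand, \eqref{exp} shows that $g_m$ has a unique maximum, at $m=\sum_{\lambda_k>0}m_k$. This sum therefore
equals $N$ for all but finitely many $x_0$. Letting $x_0$ cross one velocity proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-bdd}]
Assume (II), and let $(a,b)$ be the first row of $\bD$. The proof of Theorem \ref{T-red}, applied to $v=u^*$, gives
$\bD=\bJ\widehat\bD\bJ$ with $\sigma=1$ and $\sharp=*$. So the second row of $\bD$ is $(-1)^N(-b^*(-z),a^*(-z))$. For
imaginary $z$ this yields
\[
|a(z)|^2+|b(z)|^2=(-1)^NP(z).
\]
The coefficients of $b$ are therefore bounded uniformly in $(x,t)$, and $u$ is one of them.

Conversely, let $u$ be bounded. Then $v$ is bounded and $\tau_N$ has no real zero. By Lemma \ref{L-bal} and the reality
of $P$, we have $m_{-k}=m_k$ for all $k$, so $P$ is even. On each class $\gamma(z)\gamma(-z)$ is congruent to $1$ or to
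$-1$. Suppose that it is $1$ on a class $C$. Let this class have velocity $c$, total multiplicity $2p$, and real parts
$\pm\alpha$ with $\alpha>0$.

Put $x=ct+y$, and let $t\to+\infty$ with $|y|\le\varrho:=t^{1/3}$. The roots outside $C$ form two sets $E$ and $-E$. On
$E$ the factor $e^{-2\theta(k)}$ grows exponentially in $t$, and on $-E$ it decays exponentially. On $C$ it is
$e^{O(\varrho)}$. Write $P=P_CP_EP_{-E}$ accordingly, and let $\Lambda=\tau_{N-p}[\mu e^{-2\theta}|_E]$. By Lemma
\ref{L-hankel}(b), $\Lambda$ is a nonzero real constant times the exponential of a real linear function of $(x,t)$.

The dominant terms in \eqref{exp} have $j_k=m_k$ on $E$ and $j_k=0$ on $-E$. To sum them, use the basis that consists of
the $z^i$ with $i<N-p$, followed by $P_E,P_Ez,P_Ez^2,\dots$. In this basis the contribution of $E$ is confined to the
first diagonal block. We obtain, for some $\eta>0$,
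\begin{align}\label{asy}
\tau_{N+j}/\Lambda=\tau^C_{p+j}+O(e^{-\eta t}),\qquad j=-1,0,1 .
\end{align}
Here $\tau^C$ belongs to the real datum $(p,p,P_C,\gamma_C)$ with $\gamma_C=\gamma P_E/P_{-E}$. Since
$\gamma_C(z)\gamma_C(-z)\equiv1$, Theorem \ref{T-red} shows that this datum obeys $v=-u$. That is,
$\tau^C_{p-1}=-\tau^C_{p+1}$.

Let $L(y)=\log|\tau_N/\Lambda|$. By \eqref{uv} and \eqref{asy}, after decreasing $\eta$,
\begin{align}\label{L2}
L''=4uv=4e^{-2L}\big(-(\tau^C_{p+1})^2+O(e^{-\eta t})\big)\le e^{-2L}\,O(e^{-\eta t}).
\end{align}
At $y=\pm\varrho$, the term of $\tau^C_p$ that uses all roots of $C$ in one half-plane dominates, and its coefficient is
a nonzero constant. So $L(\pm\varrho)=2p\alpha\varrho+O(1)$. At $y=0$ all exponentials in $\tau^C_p$ have modulus one, so
$L(0)\le O(\log t)$. By the mean value theorem for second differences, $L''\ge2p\alpha/\varrho$ at some point of
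$[-\varrho,\varrho]$ when $t$ is large.

However, $L''=4uv$ is bounded and $L(\pm\varrho)>0$. So $L\ge-K\varrho^2$ on the whole interval, for a constant $K$. Then
\eqref{L2} gives $L''\le O(e^{-\eta t+2Kt^{2/3}})$, which is exponentially small. This contradiction proves (II).
\end{proof}

For example, the interlacing solutions of Remark \ref{R-I} are smooth everywhere, but they are unbounded unless their
spectrum is symmetric about $0$. Lemma \ref{L-bal} also applies to the complex equations. It shows that a nonlocal
solution from \cite{XZ} with odd $N$ and no purely imaginary eigenvalue is unbounded. Indeed, it has no real eigenvalue,
so the right half-plane contains an even number of its eigenvalues.

\section{Conclusions and some remarks}

A Cauchy matrix solution of the AKNS hierarchy determines, and is determined by, its spectral datum. This turns each
reduction \eqref{red} into the algebraic condition \eqref{crit}. The condition covers the four equations treated in
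\cite{XZ} and also the real ones, and it leads to the formula \eqref{rank1}. The same data decide regularity. For
real-valued solutions of the nonlocal real hierarchy there are exactly two mechanisms, interlacing and reduction to the
local focusing equation. For the nonlocal complex hierarchy without opposite eigenvalues and with $N\ge2$, regularity is
a half-plane condition together with a count of sign changes.

We close with two remarks on the scope of these results.

First, the sufficient conditions in Theorems \ref{T-complex} and \ref{T-dich} give smooth solutions of each single
equation, but their necessity refers to the whole hierarchy. A solution that violates them might stay regular in the
$(x,t)$-plane of one equation and become singular only under another flow. For a single equation we have classified the
bounded real solutions under the assumptions of Theorem \ref{T-bdd}. We have not classified all the regular ones.

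Second, we have not settled whether Theorem \ref{T-bdd} remains true when two classes share a velocity or when there are
purely imaginary eigenvalues. Nor have we found the necessary condition in Theorem \ref{T-complex} when $P(z)$ and
$P(-z)$ have a common root.

\begin{thebibliography}{99}

\bibitem{AKNS} M.J. Ablowitz, D.J. Kaup, A.C. Newell, H. Segur, The inverse scattering transform--Fourier analysis for
nonlinear problems, Stud. Appl. Math. 53 (1974) 249.

\bibitem{AM13} M.J. Ablowitz, Z.H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation,
Phys. Rev. Lett. 110 (2013) 064105.

\bibitem{AM17} M.J. Ablowitz, Z.H. Musslimani, Integrable nonlocal nonlinear equations, Stud. Appl. Math. 139 (2017) 7.

\bibitem{JZ} J.L. Ji, Z.N. Zhu, Soliton solutions of an integrable nonlocal modified Korteweg-de Vries equation through
inverse scattering transform, arXiv:1603.03994.

\bibitem{Yang} J. Yang, General $N$-solitons and their dynamics in several nonlocal nonlinear Schr\"odinger equations,
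Phys. Lett. A 383 (2019) 328.

\bibitem{CDLZ} K. Chen, X. Deng, S.Y. Lou, D.J. Zhang, Solutions of nonlocal equations reduced from the AKNS hierarchy,
Stud. Appl. Math. 141 (2018) 113; arXiv:1710.10479.

\bibitem{RS} Y. Rybalko, D. Shepelsky, Global conservative solutions of the nonlocal NLS equation beyond blow-up,
arXiv:2209.11261.

\bibitem{THL} W.J. Tang, Z.N. Hu, L. Ling, Bounded multi-soliton solutions and their asymptotic analysis for the
reversal-time nonlocal nonlinear Schr\"odinger equation, Commun. Theor. Phys. 73 (2021) 105001.

\bibitem{GP} I. Gahramanov, A. Pazarci, Nonlocal integrable equations from string worldsheet symmetries,
arXiv:2612.27183.

\bibitem{NAH} F.W. Nijhoff, J. Atkinson, J. Hietarinta, Soliton solutions for ABS lattice equations: I. Cauchy matrix
approach, J. Phys. A 42 (2009) 404005.

\bibitem{ZZ} D.J. Zhang, S.L. Zhao, Solutions to ABS lattice equations via generalized Cauchy matrix approach,
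Stud. Appl. Math. 131 (2013) 72.

\bibitem{Zhao} S.L. Zhao, The Sylvester equation and integrable equations: the Ablowitz-Kaup-Newell-Segur system,
Rep. Math. Phys. 82 (2018) 241.

\bibitem{XZ} H.J. Xu, S.L. Zhao, Cauchy matrix solutions to some local and nonlocal complex equations,
Theor. Math. Phys. 213 (2022) 1513; arXiv:2205.08214.

\bibitem{NM} G. Neugebauer, R. Meinel, General $N$-soliton solution of the AKNS class on arbitrary background,
Phys. Lett. A 100 (1984) 467.

\bibitem{FIK} A.S. Fokas, A.R. Its, A.V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity,
Commun. Math. Phys. 147 (1992) 395.

\bibitem{DN} B.A. Dubrovin, S.M. Natanzon, Real theta-function solutions of the Kadomtsev-Petviashvili equation,
Math. USSR-Izv. 32 (1989) 269.

\bibitem{KW} Y. Kodama, L. Williams, The Deodhar decomposition of the Grassmannian and the regularity of KP solitons,
Adv. Math. 244 (2013) 979.

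\bibitem{KG} A. Kasman, M. Gekhtman, Solitons and almost-intertwining matrices, J. Math. Phys. 42 (2001) 3540.

\bibitem{COSW} Y.B. Choe, J.G. Oxley, A.D. Sokal, D.G. Wagner, Homogeneous multivariate polynomials with the half-plane
property, Adv. Appl. Math. 32 (2004) 88.

\end{thebibliography}

\end{document}
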